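\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\setlist{noitemsep}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{\textbf{A short proof of the characterisation of wheels that force circular flow number at least 5}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If Tutte's 5-flow Conjecture is true, then 5 is the largest circular flow number that a snark can have. Goedgebeur, Mattiolo and Mazzuoccolo traced several constructions of snarks with circular flow number at least 5 back to one scheme, in which the edges of an even subgraph of a wheel are replaced by two-terminal graphs of a given capacity. Their main theorem says exactly when this scheme succeeds.

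We give a short, self-contained proof of that theorem. All the required flows come from two alternating sequences of numbers placed on the external cycle of the wheel. No decomposition of the even subgraph is needed.
\end{abstract}

\section{Introduction}\label{intro}

For a real number $r\ge2$, a \textit{circular nowhere-zero $r$-flow} in an oriented graph $G$ is a real-valued flow $g$ with $1\le|g(e)|\le r-1$ on every edge $e$. The \textit{circular flow number} $\Phi_c(G)$, which goes back to~\cite{GTZ}, is the infimum of all $r$ for which such a flow exists. Tutte's 5-flow Conjecture~\cite{Tu} asserts that $\Phi_c(G)\le5$ whenever $G$ is bridgeless. It would be enough to prove it for \textit{snarks}, the cubic graphs that have girth at least 5, are cyclically 4-edge-connected and are not 3-edge-colourable.

For some time the only snark known to reach the value 5 was the Petersen graph. M\'a\v cajov\'a and Raspaud~\cite{MaRa06} found infinitely many others. Esperet, Mazzuoccolo and Tarsi~\cite{EMT16} then obtained a much richer family by replacing edges with two-terminal graphs, called generalised edges, through which only certain flow values can pass. Goedgebeur, Mattiolo and Mazzuoccolo~\cite{GMM} noticed that several of these constructions contract to a wheel in which the generalised edges form an even subgraph. When these edges share a common capacity, they determined which wheels, subgraphs and capacities force $\Phi_c\ge5$.

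The aim of this paper is to give a simpler proof of their result~\cite[Theorem~6.1]{GMM}, which appears in full as Theorem~\ref{theo:summary} below. Most of the original proof, the only one known to us, is spent on constructing flows. It cuts the wheel into fans and connectors, defines about a dozen flows on these pieces, and glues them together, with special rules for the small pieces. Capacities are treated separately according to their measure.

We work instead with the sequence of flow values on the external cycle, which can be chosen freely and determines the flow. This description is standard; it is used, for instance, for complex flows in~\cite{MMRT}. Our contribution is that two explicit sequences suffice for all the constructions. The first gives an integer flow, which only has to be multiplied by $0.6$ or $0.7$. The second does not depend on the even subgraph at all. For an odd wheel, at most three terms of either sequence need to be changed.

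The paper has the following structure. Section~\ref{sect:generalised_edges} recalls the language of~\cite{EMT16,GMM} and reduces the question to one about flows modulo 5. Section~\ref{sect:constructions} treats the cases in which no suitable flow exists. The ideas in these two sections are known, and we include the proofs so that nothing has to be taken from elsewhere. Section~\ref{sect:main_results} contains the new constructions, and Section~\ref{sect:final_remarks} assembles the theorem.

\section{Generalised edges and open $5$-capacity}\label{sect:generalised_edges}

Graphs are finite and carry an arbitrary reference orientation. A \emph{modular flow} is a flow with values in $\R/5\Z$. We view this group as a circle and write $(a,b)$ for the open arc running clockwise from $a$ to $b$, with $(a,a)=\R/5\Z-\{a\}$. Thus $(4,1)$ consists of the residues of the real numbers of absolute value less than 1.

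The family $SI_5$ consists of the sets $I=-I$ that are unions of arcs $(a,b)$ with $a,b\in\Z$; it includes the empty set. Three of its members will be used throughout:
\[
A=(4,0)\cup(0,1),\qquad B=(1,2)\cup(3,4),\qquad C=(2,3).
\]
A set $I\in SI_5$ either contains or is disjoint from each of them. Being open, $I$ also avoids the closure of any set that it avoids. This gives the following.

\begin{observation}\label{obs:ABC}
Let $I\in SI_5$.
\begin{itemize}
\item If $I$ contains neither $A$ nor $B$, then $I=\emptyset$ or $I=C$.
\item If $I$ contains neither $B$ nor $C$, then $I\subseteq(4,1)$.
\item If $I$ contains neither $A$ nor $C$, then $I\subseteq B$.
\end{itemize}
\end{observation}

\begin{definition}
A \textbf{generalised edge} is a graph with two distinguished vertices $u\ne v$, its \textbf{terminals}. Consider the assignments of values from $(1,4)$ to its edges that conserve flow modulo $5$ at all other vertices. Each has the same net outflow at $u$ as net inflow at $v$. The set of all these net values is the \textbf{open $5$-capacity}, or simply the \textbf{capacity}, of the generalised edge.
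\end{definition}

\begin{definition}
Let $H$ be a graph and $\sigma\colon E(H)\to SI_5$. A graph belongs to $H^\sigma$ if it arises from $H$ by substituting for each edge $e=uv$ a generalised edge with terminals $u,v$ and capacity $\sigma(e)$, these being disjoint apart from their terminals. A modular flow $f$ in $H$ is \textbf{faithful} if $f(e)\in\sigma(e)$ for every edge $e$.
\end{definition}

Since $\sigma(e)=-\sigma(e)$, the signs of the flow values do not matter when we check that a flow is faithful. The next statement comes from~\cite{EMT16}, and its rounding step is a classical argument that goes back to Tutte.

\begin{proposition}\label{pro:Hsigma}
Let $G\in H^\sigma$. Then $\Phi_c(G)<5$ if and only if $H$ has a faithful flow.
\end{proposition}

\begin{proof}
By the definition of capacity, $H$ has a faithful flow exactly when $G$ has a modular flow $f$ with all values in $(1,4)$: the value on an edge of $H$ is the net value that $f$ sends through the corresponding generalised edge. By rescaling, $\Phi_c(G)<5$ exactly when $G$ has a real flow $g$ with $1<|g|<4$. Reducing such a $g$ modulo 5 gives such an $f$.

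Conversely, given $f$, read its values as real numbers between 1 and 4. Then $h=f/5$ has values in $[0,1]$ and an integer net outflow at every vertex. So no vertex meets exactly one edge with a fractional value, and these edges, if there are any, contain a cycle. Push flow around this cycle until one of its values reaches 0 or 1. Repeating this, we make $h$ take values in $\{0,1\}$ without changing any net outflow. Now $g=f-5h$ is a real flow with $1<|g|<4$.
\end{proof}

\section{Wheels that force circular flow number at least~5}\label{sect:constructions}

Let $n\ge3$, let $W_n$ be the wheel with centre $v_c$ and an external cycle of length $n$, and let $I\in SI_5$. From now on $J$ is a non-empty \emph{even subgraph} of $W_n$, that is, a non-empty set of edges that meets every vertex an even number of times. As in~\cite{GMM}, we write $(W_n,J_I)$ for the family $W_n^\sigma$ with $\sigma(e)=I$ for $e\in J$ and $\sigma(e)=(1,4)$ for $e\notin J$. Faithful flows will always refer to this $\sigma$.

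\begin{problem}[\cite{GMM}]\label{main_problem}
For which $n$, $J$ and $I$ do the graphs in $(W_n,J_I)$ have circular flow number at least $5$?
\end{problem}

\subsection{Flows in a wheel}

Number the edges of the external cycle $e_1,\dots,e_n$ clockwise, with indices modulo $n$. We are free to choose where the numbering starts. Let $s_i$ be the \emph{spoke} joining $v_c$ to the common end of $e_i$ and $e_{i+1}$. Orient the external cycle clockwise and the spokes away from $v_c$. The flows in $W_n$, over any abelian group, are then precisely the maps
\begin{equation}\label{eq:flow}
e_i\mapsto x_i,\qquad s_i\mapsto x_{i+1}-x_i,
\end{equation}
where the sequence $(x_1,\dots,x_n)$ is arbitrary. Indeed, \eqref{eq:flow} expresses conservation on the external cycle, and the differences add up to zero at $v_c$. Similarly, since $J$ is even,
\begin{equation}\label{eq:spoke}
s_i\in J\iff\text{exactly one of $e_i$ and $e_{i+1}$ lies in $J$.}
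\end{equation}
In particular, $J$ contains at least one $e_i$. Also, unless $J$ is the external cycle, it misses some $e_i$ and contains some spoke.

In~\cite{GMM}, a maximal path of $k+1$ edges of the external cycle lying outside $J$, together with the spokes at its inner vertices, is called a \emph{$k$-connector} of $J$. We need this term only to state the theorem in its original form: $J$ has a $k$-connector with $k>1$ if and only if three consecutive edges of the external cycle lie outside $J$.

\subsection{Known obstructions}

Parts (i) and (iii) of the next proposition are due to~\cite{EMT16}. Part (ii) is from~\cite{GMM}, and its proof is a compressed form of the parity argument given there.

\begin{proposition}\label{pro:obstructions}
There is no faithful flow in any of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I\subseteq C$;
\item $I\subseteq(4,1)$, $n$ is odd and $J$ has no $k$-connector with $k>1$;
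\item $I\subseteq B$, and either $n$ is odd and $J$ is the external cycle, or $n=3$ and $J$ is a $3$-cycle.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $(x_1,\dots,x_n)$ gives a faithful flow.

(i) Some vertex of the external cycle meets two edges in $J$ and one outside $J$. As $C=-C$, the value on the third edge is a difference of two elements of $C$. So it lies in $(4,1)$ and not in $(1,4)$, a contradiction.

(ii) Represent each $x_i$ by a real number with $-2.5<x_i\le2.5$. Then $|x_i|<1$ if $e_i\in J$, and $|x_i|>1$ otherwise. By hypothesis, each $e_i\notin J$ has a neighbour $e_j\in J$, where $j=i\pm1$. For any such $j$, the spoke between $e_i$ and $e_j$ lies in $J$, so $x_i\equiv x_j+t \pmod 5$ with $|t|<1$. Since $|x_j+t|<2$, this congruence is an equality. Hence $1<|x_i|<2$ and $x_ix_j>0$.

It follows that $x_ix_{i+1}>0$ whenever $s_i\in J$. If $s_i\notin J$, then $|x_{i+1}-x_i|>1$, while by~\eqref{eq:spoke} the numbers $|x_i|$ and $|x_{i+1}|$ are both less than 1 or both between 1 and 2. This forces $x_ix_{i+1}<0$. So, going once around the cycle, the sign changes $n-\deg_J(v_c)$ times. That number is odd, a contradiction.

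(iii) As $W_3=K_4$, any 3-cycle of $W_3$ can serve as its external cycle, so we may assume that $J$ is the external cycle. Each $x_i$ lies in $(1,2)$ or in $(3,4)$. Since $x_{i+1}-x_i\in(1,4)$, these two arcs alternate around the cycle, which is impossible for odd $n$.
\end{proof}

\section{Main results}\label{sect:main_results}

We now construct a faithful flow in all other cases. By Observation~\ref{obs:ABC}, we may assume that $I$ contains $A$ or $B$.

\subsection{Even subgraphs whose capacity contains $(4,0)\cup(0,1)$}

\begin{proposition}\label{pro:A}
Let $A\subseteq I$. There is a faithful flow if $n$ is even, if $J$ has a $k$-connector with $k>1$, or if $I$ contains $B$ or $C$.
\end{proposition}

\begin{proof}
Consider the integer flow given by
\[
x_i=\begin{cases}(-1)^i&\text{if } e_i\in J,\\ 2\,(-1)^{i+1}&\text{if } e_i\notin J,\end{cases}
\qquad 1\le i\le n.
\]
For $i<n$, and also for $i=n$ when $n$ is even, $|x_{i+1}-x_i|$ equals 2, 1 or 4 according as both, one or neither of $e_i,e_{i+1}$ lie in $J$. By~\eqref{eq:spoke}, the flow therefore has absolute value
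\[
\text{$1$ on the edges in $J$,}\qquad\text{$2$ or $4$ on the edges outside $J$,}
\]
with the possible exception of $s_n$ when $n$ is odd.

If $n$ is even, multiply the flow by $0.6$ and reduce it modulo 5. The result is faithful, since $0.6\in A$ and $1.2,\,2.4\in(1,4)$. So let $n$ be odd.

If $J$ has a $k$-connector with $k>1$, choose the numbering so that $e_{n-1},e_n,e_1\notin J$. Then $x_{n-1}=-2$ and $x_1=2$, and we change $x_n$ to 4. This affects only $e_n,s_{n-1},s_n$, which lie outside $J$ and now have absolute values $4,6,2$. Since $3.6\in(1,4)$, multiplying by $0.6$ again gives a faithful flow.

Finally, let $I$ contain $B$ or $C$. If $J$ contains a spoke, choose the numbering so that $s_n\in J$. Then $\{x_n,x_1\}=\{-1,2\}$, so $s_n$ has absolute value 3. Otherwise $J$ is the external cycle, so $x_{n-1}=1$ and $x_1=-1$. We then change $x_n$ to 3, which gives $s_{n-1}$ and $s_n$ the absolute values 2 and 4. Either way, the absolute values are 1 or 3 in $J$, and 2 or 4 outside $J$. Multiply by $0.6$ if $B\subseteq I$, and by $0.7$ otherwise. The result is faithful, because
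\[
0.6,\,0.7\in A,\qquad 1.8\in B,\qquad 2.1\in C,\qquad 1.2,\,2.4,\,1.4,\,2.8\in(1,4).\qedhere
\]
\end{proof}

\subsection{Even subgraphs whose capacity contains $(1,2)\cup(3,4)$}

\begin{proposition}\label{pro:B}
Let $B\subseteq I$. There is a faithful flow if $n$ is even, if $C\subseteq I$, if $n>3$ and $J$ is not the external cycle, or if $n=3$ and $J$ is not a $3$-cycle.
\end{proposition}

\begin{proof}
Values in $B$ are allowed on every edge. If $n$ is even, let the $x_i$ be alternately $3.2$ and $1.8$. The spokes receive $\pm1.4$, so all values lie in $B$. If $n$ is odd, take
\[
(x_1,\dots,x_n)=(1.4,\ \underbrace{3.2,\ 1.8,\ \dots,\ 3.2,\ 1.8}_{n-3\text{ terms}},\ 3.6,\ 2.5).
\]
The spokes receive $\pm1.1$, $\pm1.4$ or $1.8$, except that $s_1$ receives $2.2$ when $n=3$. So the only edges with a value outside $B$ are $e_n$ and, when $n=3$, the spoke $s_1$. Their values lie in $C$. Hence the flow is faithful if $C\subseteq I$, or if these edges lie outside $J$.

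In the last two cases of the statement $J$ is not the external cycle, so we can choose the numbering with $e_n\notin J$. This settles the case $n>3$. If $n=3$ and $J$ is not a 3-cycle, then $J$ contains both $e_1$ and $e_2$, since by~\eqref{eq:spoke} an even subgraph with just one $e_i$ is a 3-cycle. Thus $s_1\notin J$ as well.
\end{proof}

\section{Final remarks}\label{sect:final_remarks}

Putting the propositions together, we recover the complete answer to Problem~\ref{main_problem}.

\begin{theorem}[Goedgebeur, Mattiolo and Mazzuoccolo~\cite{GMM}]\label{theo:summary}
Let $n\ge3$, let $J$ be a non-empty even subgraph of $W_n$, let $I\in SI_5$ and let $G\in(W_n,J_I)$. Then $\Phi_c(G)\ge5$ precisely in the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I=\emptyset$ or $I=(2,3)$;
\item $I\subseteq(4,1)$, $n$ is odd and $J$ has no $k$-connector with $k>1$;
\item $I\subseteq(1,2)\cup(3,4)$, and either $n>3$ is odd and $J$ is the external cycle, or $n=3$ and $J$ is a $3$-cycle.
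\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:Hsigma}, we must show that these are exactly the cases with no faithful flow. Proposition~\ref{pro:obstructions} shows that none exists in the listed cases.

Now suppose that (i), (ii) and (iii) all fail; we use the three parts of Observation~\ref{obs:ABC} in turn. As (i) fails, $I$ contains $A$ or $B$. If $A\subseteq I$, then the failure of (ii) means that $I$ contains $B$ or $C$, or $n$ is even, or $J$ has a $k$-connector with $k>1$. So Proposition~\ref{pro:A} gives a faithful flow. If $A\not\subseteq I$, then $B\subseteq I$, and the failure of (iii) means that $C\subseteq I$, or $n$ is even, or $n>3$ and $J$ is not the external cycle, or $n=3$ and $J$ is not a 3-cycle. So Proposition~\ref{pro:B} gives a faithful flow.
\end{proof}

None of the flows in Section~\ref{sect:main_results} takes an integer value after scaling. For this reason we never had to ask which integers belong to $I$, and the perturbation lemma used in~\cite{GMM} for that purpose is not needed.

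The authors of~\cite{GMM} also ask what happens when the capacity may vary from one edge of $J$ to another. The description~\eqref{eq:flow} applies unchanged in that setting, but we do not settle their question here.

\begin{thebibliography}{9}

\bibitem{EMT16} L. Esperet, G. Mazzuoccolo, and M. Tarsi, The structure of graphs with circular flow number 5 or more, and the complexity of their recognition problem, {\em J. of Combinatorics}, 7 (2016), 453--479.

\bibitem{GTZ} L.A. Goddyn, M. Tarsi, and C.Q. Zhang, On $(k,d)$-colorings and fractional nowhere-zero flows, {\em J. Graph Theory}, 28 (1998), 155--161.

\bibitem{GMM} J. Goedgebeur, D. Mattiolo, and G. Mazzuoccolo, A unified approach to construct snarks with circular flow number 5, arXiv:1804.00957 (2018).

\bibitem{MaRa06} E. M\'{a}\v{c}ajov\'{a} and A. Raspaud, On the strong circular 5-flow conjecture, {\em J. Graph Theory}, 52 (2006), 307--316.

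\bibitem{MMRT} D. Mattiolo, G. Mazzuoccolo, J. Rajn\'{\i}k, and G. Tabarelli, A lower bound for the complex flow number of a graph: a geometric approach, arXiv:2303.10281 (2023).

\bibitem{Tu} W.T. Tutte, A contribution to the theory of chromatic polynomials, {\em Canad. J. Math.}, 6 (1954), 80--91.

\end{thebibliography}
\end{document}
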